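\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
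\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[A short proof of the Arakelov--Milnor inequality]
{Kernels of the Higgs field and a short proof of the Arakelov--Milnor inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Arakelov--Milnor inequality of Biquard, Collier,
Garc\'ia-Prada and Toledo, including its refinement by the rank of the Higgs
field and its extension to all values of the stability parameter. The Toledo rank
is a weighted sum of the ranks of the powers of the adjoint Higgs field, and the
inequality follows by adding up degree estimates for the kernels of these powers.
The proof needs no relative invariants, no Jacobson--Morozov reduction of the
bundle and no bounds on holomorphic sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

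The moduli space of Higgs bundles on a compact Riemann surface \cite{Hitchin}
carries an action of $\C^*$. By work of Simpson \cite{Simpson88,Simpson92}, its
fixed points, the Hodge bundles, are the Higgs bundles that come from complex
variations of Hodge structure. Biquard, Collier, Garc\'ia-Prada and Toledo
\cite{BCGT} attached a Toledo invariant to Hodge bundles for any semisimple group
and found the sharp bound for it. The purpose of this paper is to obtain their
bound from a count of degrees of vector bundles.

Throughout, $X$ is a compact Riemann surface of genus $g\geq2$ with canonical
bundle $K$, and $\rG$ is a connected complex semisimple Lie group with Lie algebra
$\fg$ and Killing form $B$. We fix a grading $\fg=\bigoplus_{j\in\Z}\fg_j$ with
$\fg_1\neq0$. Let $\zeta\in\fg_0$ be the element acting by $j$ on $\fg_j$, and let
$\rG_0<\rG$ be its centralizer. A $(\rG_0,\fg_1)$-Higgs pair $(E,\varphi)$
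consists of a holomorphic $\rG_0$-bundle $E$ and a section
$\varphi\in H^0(E(\fg_1)\otimes K)$. The $\rG$-Higgs bundle it induces is a Hodge
bundle of type $(\rG_0,\fg_1)$.

Put $c=B(\gamma,\gamma)$, where $\gamma$ is a longest root occurring in $\fg_1$;
all that matters below is that $c>0$. The {\bf Toledo invariant} $\tau(E,\varphi)$
is the degree of $E$ for the character $cB(\zeta,\cdot)$ of $\fg_0$. The
{\bf Toledo rank} of $e\in\fg_1$ is
\[\rk_T(e)=\tfrac c2B(\zeta,h),\]
where $\{f,h,e\}$ is an $\fsl_2$-triple with $h\in\fg_0$ (and $h=f=0$ if $e=0$).
Its value on the open $\rG_0$-orbit $\Omega\subset\fg_1$ is denoted by
$\rk_T(\rG_0,\fg_1)$, and its value on $\varphi(x)$ for generic $x\in X$ by
$\rk_T(\varphi)$. The following is Theorem~A of \cite{BCGT}.

\begin{theoremA}[Corollary \ref{cor:AM}]
If $(E,\varphi)$ is a polystable Hodge bundle of type $(\rG_0,\fg_1)$, then
\[|\tau(E,\varphi)|\leq(2g-2)\rk_T(\rG_0,\fg_1).\]
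\end{theoremA}

For gradings $\fg_{-1}\oplus\fg_0\oplus\fg_1$ this is the Milnor--Wood inequality
\cite{Milnor,DT,BGR} for Hodge bundles. We prove it in the strongest form given in
\cite[Theorem 5.3]{BCGT}. There the bound involves $\rk_T(\varphi)$, and the pair
is only assumed $\lambda\zeta$-semistable for some $\lambda\in\R$ (see
Theorem~\ref{thm:main}).

Here is the argument for $\lambda=0$. Let $V=\bigoplus_jV_j$ with $V_j=E(\fg_j)$,
and let $\theta=\ad\varphi$. For $k\geq1$ put $Q^k=V/\ker\theta^k$ and
$r_k=\rk Q^k$. The two invariants are
\begin{equation}\label{eq:dictionary}
\tau(E,\varphi)=c\sum_jj\deg V_j,\qquad \rk_T(\varphi)=\frac c2\sum_{k\geq1}kr_k.
\end{equation}
The bound then reads
\[-\sum_jj\deg V_j\ \leq\ \sum_{k\geq1}\deg Q^k\ \leq\ (g-1)\sum_{k\geq1}kr_k.\]
The first inequality is semistability of $(V,\theta)$, applied to the subbundles
$\bigoplus_{j<m}\ker(\theta^{m-j}|_{V_j})$ and summed over $m$. The second holds
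term by term, because the form $B(\theta^k\,\cdot\,,\cdot)$ is generically
nondegenerate on $Q^k$. Finally, $\rk_T(\varphi)\leq\rk_T(\rG_0,\fg_1)$ because the
rank of a matrix is lower semicontinuous.

\begin{example}
Let $\rG=\mathrm{SL}_N\C$ and
$\rG_0=\mathrm{S}(\mathrm{GL}_p\C\times\mathrm{GL}_{N-p}\C)$. A pair is a map
$\varphi:A'\to A\otimes K$ of vector bundles with $\det(A\oplus A')$ trivial. Here
$c=1/N$ and $\deg V_1=N\deg A$, so $\tau=2\deg A$. If $\varphi$ has generic rank
$r$, then $r_1=2r(N-r)$, $r_2=r^2$ and $r_3=0$. Thus $\rk_T(\varphi)=r$, and we
recover the familiar bound $\deg A\geq-r(g-1)$.
\end{example}

The only earlier proofs we know are the two in \cite{BCGT}; see \cite{GP} for a
survey and \cite{GPG} for an extension to cyclic Higgs bundles. The first proof,
modelled on \cite{BGR}, reduces $E$ to a Jacobson--Morozov parabolic subgroup,
projects $\varphi$ to a regular prehomogeneous subspace of $\fg_1$, and evaluates a
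relative invariant supplied by Sato--Kimura theory. To reach Theorem~A one must
also compare Toledo ranks, which is done in \cite[\S3.3]{BCGT} through the second
variation of the holomorphic sectional curvature of a period domain. The second
proof, for polystable pairs and $\lambda=0$, combines that curvature analysis with
the Hitchin--Kobayashi correspondence and the Schwarz lemma.

Of these tools we keep only the Hitchin--Kobayashi correspondence. It serves to
justify the standard fact that the adjoint bundle of a semistable pair is
semistable, a fact which involves neither the Toledo rank nor the genus. The first
proof in \cite{BCGT} does not use this correspondence, so we add in
\S\ref{sec:variant} a variant, also at full strength, which avoids it too. The
variant is not needed for the main proof.

The method has classical antecedents. Kernels and images of the Higgs field give
the Milnor--Wood inequality for $\mathrm{U}(p,q)$ \cite{Gothen,BGG} and the Arakelov
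inequalities of \cite{JZ,VZ}. Closest to ours is an argument of Deligne, written up
by Peters \cite[\S2]{Peters}, which bounds the degree of a single Hodge component
by summing inequalities for subsystems generated by the kernels of the iterated
Higgs field. What we add is that, in the adjoint bundle, treating all components
together and using the Killing form produces exactly the Toledo rank.

\section{$\Z$-gradings and the Toledo rank}\label{sec:rank}

Two standard facts underlie the definitions above. By a theorem of Vinberg, $\rG_0$
has finitely many orbits in $\fg_1$, so that one of them, $\Omega$, is open and
dense \cite[Theorem 10.19]{Knapp}. Also, each nonzero $e\in\fg_1$ lies in a triple
with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$ and $h\in\fg_0$ \cite[Chapter X]{Knapp}.

\begin{proposition}\label{prop:rank}
For $e\in\fg_1$ and $\{f,h,e\}$ as above,
\[\frac2c\rk_T(e)=B(\zeta,h)=\frac12B(h,h)=\sum_{k\geq1}k\rk\big((\ad e)^k\big).\]
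\end{proposition}

\begin{proof}
By invariance of $B$, we have $B(\zeta,h)=B([\zeta,e],f)=B(e,f)$ and
$B(h,h)=B([h,e],f)=2B(e,f)$. Now $B(h,h)=\tr\big((\ad h)^2\big)$, and we split
$\fg$ into irreducible $\fsl_2$-modules. On a summand of dimension $d$, the
eigenvalues of $h$ are $d-1,d-3,\dots,1-d$, and $e^k$ has rank $d-k$ for $k\leq d$.
On this summand, therefore,
\[\frac12\tr(h^2)=\frac{d^3-d}{6}=\sum_{k=1}^{d}k(d-k).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:monotone}
Every $e\in\fg_1$ satisfies $\rk_T(e)\leq\rk_T(\rG_0,\fg_1)$, and equality holds
only on $\Omega$.
\end{corollary}

\begin{proof}
The rank of $(\ad e)^k$ is the sum over $j$ of the ranks $r_{k,j}(e)$ of its
restrictions to $\fg_j$. Each function $r_{k,j}$ is lower semicontinuous and is
constant on the dense set $\Omega$, so it takes its maximum there. This gives the
inequality. In case of equality, $r_{1,0}(e)=\dim(\rG_0\cdot e)$ is maximal, so
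$e\in\Omega$.
\end{proof}

\begin{remark}
Up to normalization, $B(h,h)$ is the Dynkin index of the triple. Its expression by
Jordan blocks and its monotonicity under degeneration of nilpotent orbits are
known; see \cite[\S2]{Panyushev} and \cite[Corollary 3.3]{GS}.
\end{remark}

\section{Higgs pairs and their adjoint bundles}\label{sec:pairs}

This section is background. It recalls the stability conditions and translates them
into the language of vector bundles.

\subsection{Stability}
Choose a compact real form $\fk\subset\fg$ with $\zeta\in i\fk$, and let
$x\mapsto x^*$ be the antilinear involution fixing $i\fk$. For the Hermitian product
$B(x,y^*)$, the adjoint of $\ad x$ is $\ad x^*$. If $s\in i\fk$ and $U\subset\fg$ is
stable under $\ad s$, we write $U_s$ for the sum of the eigenspaces of $\ad s$ in
$U$ with eigenvalue $\leq0$, and $U_s^0$ for the kernel of $\ad s$ in $U$.

Let $(\rH,U)$ be $(\rG_0,\fg_1)$, or more generally the centralizers in $\rG_0$ and
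$\fg_1$ of some element of $i\fk\cap\fg_0$. Let $\fh$ be the Lie algebra of $\rH$.
An $(\rH,U)$-Higgs pair is a holomorphic $\rH$-bundle $E$ with
$\varphi\in H^0(E(U)\otimes K)$. Each $s\in i\fk\cap\fh$ gives a parabolic subgroup
$\rP_s<\rH$ with Lie algebra $\fh_s$ and a Levi factor $\rL_s$ with Lie algebra
$\fh_s^0$. For a holomorphic reduction $E_\sigma$ of $E$ to $\rP_s$, let
$\deg E(\sigma,s)$ be the degree of $E_\sigma$ for the character $B(s,\cdot)$ of
$\fh_s$. We call $(\sigma,s)$ {\bf compatible} if
$\varphi\in H^0(E_\sigma(U_s)\otimes K)$.

\begin{definition}[\cite{GGM,BCGT}]\label{def:stability}
Let $\alpha=\lambda\zeta$ with $\lambda\in\R$. The pair $(E,\varphi)$ is
$\alpha$-semistable if
\[w(\sigma,s):=\deg E(\sigma,s)-B(\alpha,s)\geq0\]
for all compatible $(\sigma,s)$. It is $\alpha$-polystable if, moreover, in each
case of equality $E_\sigma$ has a holomorphic reduction to $\rL_s$ in which
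$\varphi$ takes values in $U_s^0$.
\end{definition}

When $\alpha=0$ the prefix is dropped. The same definition with $(\rG,\fg)$ in place
of $(\rH,U)$ and $\alpha=0$ is the one for $\rG$-Higgs bundles.

For $x\in U$ we have $[x,x^*]\in\fh$, so this bracket is the moment map of $U$. The
Hitchin--Kobayashi correspondence thus takes the following form.

\begin{theorem}[{\cite{BGM}, \cite[Theorem 2.24]{GGM}}]\label{thm:HK}
Let $\omega$ be an area form on $X$ of total area $2\pi$. An $\alpha$-polystable
$(\rH,U)$-Higgs pair has a smooth reduction to the maximal compact subgroup of
$\rH$ whose Chern curvature $R$ satisfies $i(R+[\varphi,\varphi^*])=\alpha\,\omega$.
\end{theorem}

\subsection{The adjoint bundle}
Let $(E,\varphi)$ be a $(\rG_0,\fg_1)$-Higgs pair. As before, $V_j=E(\fg_j)$,
$V=\bigoplus_jV_j$ and $\theta=\ad\varphi:V_j\to V_{j+1}\otimes K$. For
$x\in\fg_0$ we have $B(\zeta,x)=\sum_jj\tr(\ad x|_{\fg_j})$. This gives the first
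formula in \eqref{eq:dictionary}, and Proposition~\ref{prop:rank} gives the second.
For a graded bundle $F=\bigoplus_jF_j$, set
\[\deg_\lambda F_j=\deg F_j-\lambda j\rk F_j,\qquad
\deg_\lambda F=\sum_j\deg_\lambda F_j.\]
Since $V_{-j}\cong V_j^*$ and $B(\zeta,\zeta)=\sum_jj^2\rk V_j$, we have
\begin{equation}\label{eq:tau}
\deg_\lambda V=0,\qquad
c\sum_jj\deg_\lambda V_j=\tau(E,\varphi)-\lambda cB(\zeta,\zeta).
\end{equation}

The next statement is standard. For completeness we include the usual proof, by the
Chern--Weil formula and a Jordan--H\"older degeneration in the manner of
Ramanathan \cite{Ramanathan}. Only its first paragraph is needed for polystable
pairs.

\begin{proposition}\label{prop:adjoint}
If $(E,\varphi)$ is $\lambda\zeta$-semistable, then $\deg_\lambda F\leq0$ for every
graded subsheaf $F\subset V$ with $\theta(F)\subset F\otimes K$.
\end{proposition}

\begin{proof}
Suppose first that the pair is induced from a $\lambda\zeta$-polystable
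$(\rH,U)$-pair, and give $V$ the metric provided by Theorem~\ref{thm:HK}. After
saturating, we may assume that $F$ is a subbundle. Let $p$ be the orthogonal
projection onto it. The Chern--Weil formula \cite[Lemma 3.2]{Simpson88} gives
\[2\pi\deg F=\int_X\tr(p\circ\lambda\ad\zeta)\,\omega
-\|\bar\partial p\|^2-\|[\theta,p]\|^2\leq2\pi\lambda\sum_jj\rk F_j.\]

In general, among the compatible $(\sigma,s)$ with $w(\sigma,s)=0$, which include
$s=0$, choose one for which the centralizer of $s$ in $\fg$ has least dimension.
Projecting $E_\sigma$ to $\rH=\rL_s$ and $\varphi$ to $U=(\fg_1)_s^0$ gives an
$(\rH,U)$-pair $(E',\varphi')$. We claim that it is $\lambda\zeta$-polystable. Let
$(\sigma',s')$ be compatible for it. For small $\epsilon>0$, the group
$\rP_{s+\epsilon s'}$ and the space $(\fg_1)_{s+\epsilon s'}$ are the preimages of
$\rP_{s'}<\rH$ and $U_{s'}$ under the two projections. So $\sigma'$ lifts to a
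compatible $(\sigma'',s+\epsilon s')$ for $(E,\varphi)$, and
\[0\leq w(\sigma'',s+\epsilon s')=w(\sigma,s)+\epsilon\,w(\sigma',s')
=\epsilon\,w(\sigma',s').\]
The centralizer of $s+\epsilon s'$ in $\fg$ is the intersection of those of $s$ and
$s'$. If $w(\sigma',s')=0$, minimality therefore forces $s'$ to centralize $\fh$ and
$U$, and the extra condition for polystability is vacuous. This proves the claim.

The increasing eigenvalue filtration of $\ad s$ defines, through $\sigma$, a
filtration of $V$ by $\theta$-invariant graded subbundles. The sum of its
successive quotients is $(E'(\fg),\ad\varphi')$. In this sum $F$ induces an
invariant graded subsheaf with the same $\deg_\lambda$, and the first case applies.
\end{proof}

\section{Kernels and the Arakelov--Milnor inequality}\label{sec:main}

The following is \cite[Theorem 5.3]{BCGT}, with its terms rearranged.

\begin{theorem}\label{thm:main}
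Let $\lambda\in\R$. Every $\lambda\zeta$-semistable $(\rG_0,\fg_1)$-Higgs pair
$(E,\varphi)$ satisfies
\[-(2g-2+\lambda)\rk_T(\varphi)\ \leq\ \tau(E,\varphi)-\lambda cB(\zeta,\zeta)\ \leq\ 0.\]
\end{theorem}

We deduce Theorem~A first.

\begin{corollary}\label{cor:AM}
If $(E,\varphi)$ is semistable, either as a pair or as a $\rG$-Higgs bundle, then
\[-(2g-2)\rk_T(\rG_0,\fg_1)\leq-(2g-2)\rk_T(\varphi)\leq\tau(E,\varphi)\leq0.\]
\end{corollary}

\begin{proof}
A compatible $(\sigma,s)$ for the pair induces one of the same degree for the
$\rG$-Higgs bundle, so the pair is semistable in both cases. Apply
Theorem~\ref{thm:main} with $\lambda=0$, and then Corollary~\ref{cor:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in \cite{BCGT}, the upper bound is Definition~\ref{def:stability} for
$s=-\zeta$, for which $\rP_s=\rG_0$ and $(\fg_1)_s=\fg_1$.

For $k\geq1$ let $N^k=\bigoplus_jN_j^k$ be the kernel of the sheaf map
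$\theta^k:V\to V\otimes K^k$, and for $k\leq0$ let $N^k=0$. The quotient
$Q^k=V/N^k$ is torsion free, hence a graded vector bundle. Let $r_k$ be its rank.

\smallskip
\emph{Step 1: duality.} Let $k\geq1$. Since
$B(\theta^ku,v)=(-1)^kB(u,\theta^kv)$, this form descends to $Q^k$ and defines a map
\[b_k:Q^k\longrightarrow(Q^k)^*\otimes K^k.\]
At each point of $X$ the rank of $b_k$ equals that of $\theta^k$. So $\det b_k$ is a
nonzero section of $(\det Q^k)^{-2}\otimes K^{kr_k}$, and
$2\deg Q^k\leq kr_k(2g-2)$. Moreover $b_k$ pairs $Q_j^k$ with $Q_{-j-k}^k$. These two
bundles therefore have the same rank, whence $2\sum_jj\rk Q_j^k=-kr_k$. Together,
\begin{equation}\label{eq:duality}
\deg_\lambda Q^k\leq\tfrac12kr_k\,(2g-2+\lambda).
\end{equation}

\smallskip
\emph{Step 2: semistability.} Since $\theta(N_j^k)\subset N_{j+1}^{k-1}\otimes K$,
the subbundle $\bigoplus_jN_j^{m-j}$ is $\theta$-invariant for each $m\in\Z$. By
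Proposition~\ref{prop:adjoint} and $\deg_\lambda V=0$, its quotient satisfies
\[\sum_j\deg_\lambda Q_j^{m-j}\geq0.\]
Choose $n$ with $V_j=0$ for $|j|>n$, and add these inequalities over all $m>-n$;
the terms with $m>n$ vanish. For fixed $j$ with $|j|\leq n$, the index $k=m-j$ takes
every positive value once. It also takes $n+j$ values $k\leq0$, for which
$Q_j^k=V_j$. Hence
\begin{equation}\label{eq:sum}
\sum_j(n+j)\deg_\lambda V_j+\sum_{k\geq1}\deg_\lambda Q^k\geq0.
\end{equation}

\smallskip
Now \eqref{eq:tau}, \eqref{eq:sum}, \eqref{eq:duality} and \eqref{eq:dictionary} give
\[\tau(E,\varphi)-\lambda cB(\zeta,\zeta)\geq-c\sum_{k\geq1}\deg_\lambda Q^k
\geq-(2g-2+\lambda)\rk_T(\varphi).\qedhere\]
\end{proof}

The proof also shows what happens at the bound.

\begin{corollary}\label{cor:maximal}
If $(E,\varphi)$ is semistable and $|\tau(E,\varphi)|=(2g-2)\rk_T(\rG_0,\fg_1)$, then
$\varphi(x)\in\Omega$ for every $x\in X$.
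\end{corollary}

\begin{proof}
We must have $\rk_T(\varphi)=\rk_T(\rG_0,\fg_1)$ and equality in \eqref{eq:duality}
for all $k$. So no $\det b_k$ has a zero, and each $\theta^k$ has constant rank. By
Proposition~\ref{prop:rank}, $\rk_T(\varphi(x))=\rk_T(\rG_0,\fg_1)$ for all $x$, and
Corollary~\ref{cor:monotone} applies.
\end{proof}

\begin{remark}
The classification of maximal Hodge bundles in \cite[\S6]{BCGT} is a separate result,
which we do not reprove. Corollary~\ref{cor:maximal} replaces the step of the proof of
\cite[Theorem 6.2]{BCGT} that uses a relative invariant.
\end{remark}

\section{A variant without the Hitchin--Kobayashi correspondence}\label{sec:variant}

We now derive the lower bound of Theorem~\ref{thm:main} directly from
Definition~\ref{def:stability}, without Theorem~\ref{thm:HK} or
Proposition~\ref{prop:adjoint}. The reduction used here is that of \cite{BGR,BCGT}.
Once it is made, determinants of powers of $\theta$ again take the place of the
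theory of prehomogeneous spaces. Such determinants are familiar as relative
invariants (cf.\ \cite{Gyoja}), and related degree estimates for Hermitian groups
appear in \cite{CM}.

By GAGA the pair is algebraic, so outside a finite subset of $X$ the field $\varphi$
takes values in a single orbit $\rG_0\cdot e$. Choose a triple $\{f,h,e\}$ with
$h\in\fg_0$. Since $\ad h$ is semisimple with real eigenvalues, we may conjugate the
triple by $\rG_0$ so that $h\in i\fk$. Put $s=\zeta-\frac h2$, and let
$W^k\subset\fg$ be the sum of the eigenspaces of $\ad h$ with eigenvalue $\geq k$.
Then $\rP_s$ is the stabilizer in $\rG_0$ of the filtration $W^\bullet$, and
$(\fg_1)_s=\fg_1\cap W^2$. Checking on irreducible $\fsl_2$-modules, one has
\[W^k=\sum_{a,b\geq0,\ a-b=k}\im(\ad e)^a\cap\ker(\ad e)^{b+1},\]
so the stabilizer of $\C e$ in $\rG_0$ lies in $\rP_s$. We obtain an equivariant
morphism $\rG_0\cdot e\to\rG_0/\rP_s$ which is invariant under scaling. Applied to
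$\varphi$, it gives a rational section $\sigma$ of $E(\rG_0/\rP_s)$, and $\sigma$
extends to $X$ because $\rG_0/\rP_s$ is projective. Outside the finite set,
$\varphi=e\,dz$ in suitable local frames of $E_\sigma$. By continuity, $(\sigma,s)$
is compatible.

Let $M^k=E_\sigma(W^k/W^{k+1})$. For $k>0$ the induced map
$\theta^k:M^{-k}\to M^k\otimes K^k$ is generically an isomorphism, since $(\ad e)^k$
identifies the weight spaces of weights $-k$ and $k$. Taking its determinant,
\[\deg M^{-k}-\deg M^k\leq k(2g-2)\rk M^k.\]
For $x$ in the Lie algebra of $\rP_s$ we have
$B(h,x)=\sum_kk\tr(\ad x|_{W^k/W^{k+1}})$. Semistability therefore gives
\begin{align*}
\lambda B(\zeta,s)\leq\deg E(\sigma,s)
&=\frac1c\tau(E,\varphi)+\frac12\sum_{k>0}k\,(\deg M^{-k}-\deg M^k)\\
&\leq\frac1c\tau(E,\varphi)+(g-1)\sum_{k>0}k^2\rk M^k.
\end{align*}
By Proposition~\ref{prop:rank}, the last sum equals
$\frac12B(h,h)=\frac2c\rk_T(\varphi)$, and
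$B(\zeta,s)=B(\zeta,\zeta)-\frac1c\rk_T(\varphi)$. Multiplying by $c$ yields the lower
bound of Theorem~\ref{thm:main}. \qed

\end{document}
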